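\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}

\newcommand{\h}{\hat{h}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{definition}{Definition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{A short proof of Ingram's lower bound on the canonical height for $\phi(z)=z^d+c$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ingram proved that a wandering point of $\phi(z)=z^d+c$ in a number field $K$ has canonical height at least $C\max\{h(c),1\}$, where $C>0$ depends only on $d$, $[K:\QQ]$, and the number of bad places of a certain type. We deduce this from the basic properties of the Weil height, without local canonical heights or estimates on the separation of roots. Two further lemmas recover the explicit form of the theorem, with improved constants.
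\end{abstract}

Let $K$ be a number field, and let $\phi(z)=z^d+c$ with $c\in K$ and $d\geq 2$. Writing $h$ for the absolute logarithmic height, one defines the \emph{canonical height} of $\alpha\in K$ by
$$\h_\phi(\alpha)=\lim_{k\to\infty}d^{-k}h(\phi^k(\alpha)).$$
This function is non-negative, satisfies $\h_\phi\circ\phi=d\,\h_\phi$, and vanishes exactly at the points with finite orbit (see \cite{cs} or \cite[Section~3.4]{ads}). The other points are called \emph{wandering}, and the problem is to bound their heights from below in terms of $c$.

The model for this problem is Lang's conjecture on the heights of non-torsion points of elliptic curves. Silverman \cite{js} proved a form of it in which the constant may depend on the number of primes of split multiplicative reduction, and he later formulated a dynamical version of the conjecture \cite[Conjecture~4.98]{ads}. The counterpart of Silverman's theorem for $\phi$ is due to Ingram \cite{ingram}. Following him, we say that a non-archimedean place $v$, normalized by $v(K^*)=\ZZ$, is of \emph{Type II} if $v(c)$ is a negative multiple of $d$. Throughout, $s$ is the number of Type II places and $r$ is the number of archimedean places of $K$. Our purpose is to give a short proof of his main result.

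\begin{theorem}[Ingram]\label{main}
Every wandering point $\alpha\in K$ of $\phi(z)=z^d+c$ satisfies
$$\h_\phi(\alpha)\geq C\max\{h(c),1\},$$
where $C>0$ depends only on $d$, $[K:\QQ]$, and $s$.
\end{theorem}

Ingram also gave an explicit version, which we prove in a sharper form.

\begin{theorem}\label{explicit}
Put $m=2$ if $d=2$ and $m=1$ if $d\geq 3$, and put $M=d^{m(r+s)}$. If $\alpha\in K$ and the points $\alpha,\phi(\alpha),\ldots,\phi^M(\alpha)$ are distinct, then
$$\h_\phi(\alpha)\geq\frac{1}{d^{M+m+3}}\Big(h(c)-d\log\big(4(2d)^m\big)\Big).$$
\end{theorem}

For comparison, \cite[Theorem~2]{ingram} gives the lower bound
$$d^{-N-2}\big(h(c)-d(d+2m)\log 2\big),\qquad N=\frac{2}{d^m}\big((d^m+1)^{r+s+1}-1\big),$$
provided that the points $\phi^i(\alpha)$ with $0\leq i<N$ are distinct. That statement is trivial when the bound is not positive. Otherwise it follows from Theorem~\ref{explicit}, because $N>2M\geq M+m+1$ and $4(2d)^m\leq 2^{d+2m}$.

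Bounds depending on the number of bad places have since been proved for weighted homogeneous families by Ingram \cite{ingram2}, who refers back to \cite{ingram} for $z^d+c$, for all polynomials by Looper \cite{looper}, and for rational maps by Yap \cite{yap}. The proofs in \cite{ingram, ingram2, looper} share a plan. One writes $\h_\phi$ as a sum of local canonical heights and estimates these on the points that escape to infinity. One then shows that the remaining points are extremely close to roots of an iterate of the polynomial, using the separation of the roots in \cite{ingram} and moduli of annuli in \cite{looper}. The pigeon-hole principle and the product formula finish the argument.

Our proof of Theorem~\ref{main} keeps Ingram's idea, itself modelled on \cite{js}, of sorting the points of an orbit by nearby roots of $\phi^m$. It dispenses with the local analysis, since we never show that two points are close. We use only the trivial fact that a monic polynomial $F$ has a root within $|F(x)|^{1/\deg F}$ of any point $x$. This is too weak to conflict with the product formula, but it does produce points of the orbit whose \emph{differences have small height}. Three consecutive differences $\phi^k(x)-\phi^k(y)$ determine $c$ up to finitely many choices, so their heights bound $h(c)$, and the theorem follows. We have not found this argument in the literature.

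Theorem~\ref{main} is proved in Sections~\ref{sec:heights}--\ref{sec:proof}. The constants arising there are worse than Ingram's, and the final section, which is needed only for Theorem~\ref{explicit}, supplies the better ones. There we return to his use of the product formula. His seven local lemmas are replaced by Lemma~\ref{nearest} and two others, each of which covers all places and all degrees.

\section{Places and heights}\label{sec:heights}

For each place $v$ of $K$, let $|\cdot|_v$ be the absolute value extending the usual real or $p$-adic one on $\QQ$, and fix an extension of it to $\overline{K}$. With $w_v=[K_v:\QQ_v]/[K:\QQ]$, we have
$$h(x)=\sum_v w_v\log\max\{1,|x|_v\}\qquad(x\in K).$$
Put $\epsilon_v=2$ if $v$ is archimedean and $\epsilon_v=1$ otherwise, so that
$$|x\pm y|_v\leq\epsilon_v\max\{|x|_v,|y|_v\}\qquad\text{and}\qquad\sum_v w_v\log\epsilon_v=\log 2.$$
We use the elementary rules
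$$h(xy)\leq h(x)+h(y),\quad h(x\pm y)\leq h(x)+h(y)+\log 2,\quad h(x^n)=|n|h(x),$$
and two textbook facts \cite[Theorems~3.7 and~3.11]{ads}. The first is Northcott's theorem that there are only finitely many algebraic numbers of bounded degree and height. The second is that, for a non-constant $P\in\QQ[t]$, the function $h(P(t))-\deg(P)h(t)$ is bounded on $\overline{\QQ}$.

Since $x^d=\phi(x)-c$, we have $dh(x)\leq h(\phi(x))+h(c)+\log 2$. Iterating this, and using $\sum_{k\geq 1}d^{-k}\leq 1$, gives
\begin{equation}\label{crude}
h(x)\leq\h_\phi(x)+h(c)+\log 2.
\end{equation}

\section{Differences of small height}\label{sec:differences}

Let $S$ consist of the $r+s$ places which are archimedean or of Type II. In this section $m$ is any positive integer.

\begin{definition}
For $x\in K$ and $v\in S$, choose a root $\beta_v(x)\in\overline{K}$ of $\phi^m$ which is nearest to $x$ with respect to $|\cdot|_v$. For $v\notin S$, put $\beta_v(x)=0$. The family $(\beta_v(x))_v$ is the \emph{label} of $x$.
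\end{definition}

There are at most $d^{m(r+s)}$ labels.

\begin{lemma}\label{nearest}
For every $x\in K$ and every place $v$,
$$|x-\beta_v(x)|_v\leq\max\{1,|\phi^m(x)|_v\}^{1/d^m}.$$
\end{lemma}

\begin{proof}
If $v\in S$, then $\phi^m(x)$ is a product of $d^m$ factors $x-\beta$, of which $x-\beta_v(x)$ is the smallest. If $v\notin S$ and $|x|_v>1$, then $|x^d|_v\neq|c|_v$, as $v$ is not of Type II. Hence $|\phi(x)|_v\geq|x|_v^d$, and by induction $|\phi^m(x)|_v\geq|x|_v^{d^m}$. If $v\notin S$ and $|x|_v\leq 1$, there is nothing to prove.
\end{proof}

\begin{lemma}\label{small}
If $x,y\in K$ have the same label, then
$$h(x-y)\leq\h_\phi(x)+\h_\phi(y)+2d^{-m}h(c)+2\log 2.$$
\end{lemma}

\begin{proof}
At every place we have
\begin{equation}\label{triangle}
|x-y|_v\leq\epsilon_v\max\{|x-\beta_v(x)|_v,|y-\beta_v(y)|_v\}.
\end{equation}
Applying Lemma~\ref{nearest} and summing over $v$, we find
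$$h(x-y)\leq d^{-m}\big(h(\phi^m(x))+h(\phi^m(y))\big)+\log 2.$$
Now apply \eqref{crude} to $\phi^m(x)$ and $\phi^m(y)$.
\end{proof}

In the other direction, the heights of three consecutive differences control that of $c$.

\begin{lemma}\label{recover}
Let $x,y\in K$ satisfy $\phi(x)\neq\phi(y)$, and suppose that $u_k=\phi^k(x)-\phi^k(y)$ has height at most $H$ for $k=0,1,2$. Then
$$h(c)\leq(d+1)(d+2)H+O(1),$$
where the implied constant depends only on $d$.
\end{lemma}

\begin{proof}
Both $u_0$ and $u_1$ are non-zero. The polynomial $P(t)=(t+1)^d-t^d$ is non-constant, and
$$P(y/u_0)=(x^d-y^d)/u_0^d=u_1/u_0^d.$$
Thus $h(y/u_0)\leq(d+1)H+O(1)$, and so $h(y)\leq(d+2)H+O(1)$. The same bound holds for $h(\phi(y))$, since $P(\phi(y)/u_1)=u_2/u_1^d$. The lemma now follows from $c=\phi(y)-y^d$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

Take $m=5$ and $L=d^{15(r+s)}$. There are at most $L$ triples of labels, so there are $0\leq i<j\leq L$ such that $\phi^{i+k}(\alpha)$ and $\phi^{j+k}(\alpha)$ have the same label for each of $k=0,1,2$. As $\alpha$ is wandering, Lemma~\ref{small} allows us to apply Lemma~\ref{recover} to $x=\phi^i(\alpha)$ and $y=\phi^j(\alpha)$, with
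$$H=2d^{-5}\big(d^{L+7}\h_\phi(\alpha)+h(c)\big)+2\log 2.$$
Since $2(d+1)(d+2)d^{-5}\leq\frac34$ for all $d\geq 2$, we obtain
$$h(c)\leq 3d^{L+7}\h_\phi(\alpha)+B,$$
where $B\geq 1$ depends only on $d$.

If $h(c)\geq 2B$, then $\h_\phi(\alpha)\geq h(c)/(6d^{L+7})$, which is a bound of the required form because $r\leq[K:\QQ]$. To treat the remaining $c$, consider all pairs $(c,\alpha)$ of algebraic numbers of degree at most $[K:\QQ]$ with $h(c)<2B$ and $0<\h_\phi(\alpha)\leq 1$. By \eqref{crude} and Northcott's theorem there are only finitely many. So for $h(c)<2B$, the canonical height of a wandering point is at least a positive constant depending only on $d$ and $[K:\QQ]$, while $\max\{h(c),1\}\leq 2B$. This completes the proof.\qed

\section{Explicit constants}\label{sec:explicit}

We now form labels with the value of $m$ given in Theorem~\ref{explicit}, noting that $m(d-1)\geq 2$ and $d^m\geq m+1$. Put
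$$R_v=\max\{1,|c|_v\}^{1/d}\qquad\text{and}\qquad\delta_v=\max\{1,|d|_v^{-1}\},$$
so that $\sum_v w_v\log R_v=h(c)/d$ and $\sum_v w_v\log\delta_v=\log d$. For $x\in K$, define
$$t_v(x)=\begin{cases}|x|_v/\epsilon_v&\text{if }|x|_v>\epsilon_vR_v,\\ 1&\text{otherwise.}\end{cases}$$
The set on which $t_v>1$ is the escape region used in \cite{ingram}, and the next lemma is a form of the usual escape estimate.

\begin{lemma}\label{escape}
For $x\in K$, we have $t_v(\phi(x))\geq t_v(x)^d$ at every place, and
$$\sum_v w_v\log t_v(x)\leq\h_\phi(x).$$
\end{lemma}

\begin{proof}
For the first claim we may suppose that $t=t_v(x)>R_v$. Then $|c|_v<t^d$, while
$$\epsilon_v^2t^d\leq|x|_v^d\leq\epsilon_v\max\{|\phi(x)|_v,|c|_v\}.$$
Hence $|\phi(x)|_v\geq\epsilon_vt^d>\epsilon_vR_v$, as required. Since $t_v(y)\leq\max\{1,|y|_v\}$ for all $y$, the first claim shows that the sum is at most $d^{-k}h(\phi^k(x))$ for every $k$. Let $k\to\infty$.
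\end{proof}

To sharpen Lemma~\ref{nearest}, we use the classical device of locating a root of a polynomial by its logarithmic derivative.

\begin{lemma}\label{newton}
For every $x\in K$ and every place $v$,
$$R_v|x-\beta_v(x)|_v\leq\epsilon_v^{m+1}\delta_v^m\,t_v(\phi^m(x))^2.$$
\end{lemma}

\begin{proof}
Write $x_k=\phi^k(x)$, $t=t_v(x_m)$, and $\rho=|x-\beta_v(x)|_v$, and drop the subscript $v$. We may assume that $\rho>0$.

If $t>1$, then $R<t$, and $\rho\leq\epsilon t$ by Lemma~\ref{nearest}, which suffices. So let $t=1$. Lemma~\ref{escape} then gives $|x_k|\leq\epsilon R$ for $0\leq k\leq m$. If $R\leq\epsilon^m$, then Lemma~\ref{nearest} gives $\rho\leq\epsilon^{(m+1)/d^m}\leq\epsilon$, which again suffices.

There remains the case $R>\epsilon^m$, in which $|c|=R^d>\epsilon^2R\geq\epsilon|x_{k+1}|$ for $0\leq k<m$. As $c=x_{k+1}-x_k^d$, this forces
$$|x_k|^d\geq R^d/\epsilon\qquad(0\leq k<m).$$
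If $v$ is non-archimedean, we now have $|x|^d=|c|>1$, so $v$ is of Type II. Thus in any case $v\in S$, and $\rho$ is the distance from $x$ to the nearest root of $\phi^m$. The chain rule and logarithmic differentiation give
$$d^m(x_0\cdots x_{m-1})^{d-1}=(\phi^m)'(x)=x_m\sum_\beta\frac{1}{x-\beta},$$
where $\beta$ runs over the $d^m$ roots of $\phi^m$, counted with multiplicity. The sum has absolute value at most $d^m/\rho$ if $v$ is archimedean, and at most $1/\rho$ otherwise. In both cases this bound equals $|d|^m\delta^m/\rho$. Therefore
$$\frac{R^2}{\epsilon^m}\leq\left(\frac{R^{d-1}}{\epsilon}\right)^m\leq|x_0\cdots x_{m-1}|^{d-1}\leq\frac{\epsilon R\,\delta^m}{\rho},$$
which is the desired inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{explicit}]
Let $x,y\in K$ be distinct points with the same label. By \eqref{triangle} and Lemma~\ref{newton},
$$R_v|x-y|_v\leq\epsilon_v^{m+2}\delta_v^m\,t_v(\phi^m(x))^2\,t_v(\phi^m(y))^2$$
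at every place. Take logarithms and sum with the weights $w_v$. The terms $\log|x-y|_v$ cancel by the product formula, and Lemma~\ref{escape} yields
\begin{equation}\label{gap}
\frac1d h(c)\leq\log\big(4(2d)^m\big)+2d^m\big(\h_\phi(x)+\h_\phi(y)\big).
\end{equation}
There are at most $M$ labels, so we may choose such $x$ and $y$ among the $M+1$ points $\alpha,\ldots,\phi^M(\alpha)$. The last term of \eqref{gap} is then at most $4d^{M+m}\h_\phi(\alpha)\leq d^{M+m+2}\h_\phi(\alpha)$, and the theorem follows.
\end{proof}

\begin{remark}
The points in \eqref{gap} need not lie in a common orbit. Hence at most $M$ points $x\in K$ satisfy
$$\h_\phi(x)<\frac{1}{4d^{m+1}}\Big(h(c)-d\log\big(4(2d)^m\big)\Big).$$
When there are many bad places, the counts of Benedetto \cite{benedetto} for pre-periodic points and of Yap \cite{yap} for small points grow far more slowly than an exponential. The present bound can nevertheless be attained. For $K=\QQ$, $d=2$, and $c=-k^2-k$ with $k\geq 64$ an integer, we have $M=4$, the right-hand side is positive, and the four points $\pm k$, $\pm(k+1)$ have canonical height zero.
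\end{remark}

\end{document}
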